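\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\M}{\boldsymbol M}
\newcommand{\Cut}{\mathcal C}
\newcommand{\Reg}{\mathcal H}
\newcommand{\Exc}{\mathcal Q}
\newcommand{\Tan}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the central limit theorem for Fr\'echet means in compact Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hotz, Le and Wood proved that the sample Fr\'echet mean in a compact Riemannian manifold can be asymptotically normal even when the density is positive on the cut locus of the population mean, and they identified the resulting correction to the covariance. We give a short, self-contained proof of their theorem, including the correction term. It rests on one inequality: after the squared distance is smoothed by a soft minimum over midpoints, its Hessian in one variable is controlled by its Laplacian in the other. The divergence theorem then shows that the irregular part of the cut locus contributes nothing. The probabilistic part needs only concavity and a union bound over a lattice. The volume and integrability assumptions of the original theorem are not used.
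\end{abstract}

\section{Introduction}

A Fr\'echet mean of a distribution on a Riemannian manifold is a point that minimises the expected squared distance to an observation. The squared distance is not smooth on the cut locus, so the usual derivation of a central limit theorem (CLT) by Taylor expansion breaks down when observations can fall near the cut locus of the mean.

General CLTs were obtained by Bhattacharya and Patrangenaru \cite{BP} and by Bhattacharya and Lin \cite{BhLi} under conditions that leave little or no mass there. On the circle, Hotz and Huckemann \cite{HH} found that a positive density at the antipode changes the limiting variance. Hotz, Le and Wood \cite{HLW} extended this to compact manifolds. They first linearize the expected logarithm map, by computing to first order the region swept out by the cut locus as the base point moves. They then pass to the sample mean through a Donsker class argument.

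Both halves have recently been revisited. Qiu, Yao and Yu \cite{QYY}, in work that also covers Huber means, showed that the volume and integrability assumptions of \cite{HLW} hold automatically. They obtain the linearization by showing that the distributional derivative of the expected logarithm has a continuous density near the mean, and they take the structure of the cut locus from Mantegazza, Mascellani and Uraltsev \cite{MMU}. Pal \cite{Pal} kept the first half of \cite{HLW} and replaced the second by Theorem 5.23 of van der Vaart \cite{vdV}, which rests on bracketing entropy. Nakabayashi \cite{Nak} combined bracketing with semiconcavity to treat sufficiently regular Fr\'echet functions, including degenerate ones.

The aim of this paper is to simplify both halves; no novelty is claimed for the statements. There are two ideas.
\begin{enumerate}
\item[(i)] The difficulty in the linearization is that $f(x,y)=\frac12\rho(x,y)^2$, where $\rho$ is the distance, is differentiated in $x$ but integrated in $y$. We construct smooth local approximations $f^\varepsilon$ of $f$ that satisfy
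\begin{equation}
\|\partial_x^2f^\varepsilon\|\le C_1-C_2\,\Delta_yf^\varepsilon
\label{key}
\end{equation}
with constants independent of $\varepsilon$. The right-hand side can be integrated in $y$ by the divergence theorem. This disposes of the conjugate and multiple cut points at once, and what remains is Leibniz's rule across a smooth hypersurface. We need no estimate of swept volumes, no distributional derivatives, and no continuity of the cut locus integral in the base point.
\item[(ii)] By semiconcavity, the sample mean can be located from the empirical gradient at a nearby point of a deterministic lattice. A union bound then takes the place of empirical process theory.
\end{enumerate}

Laplace integrals over midpoints go back to Molchanov \cite{Mol}. Neel and Stroock \cite{NS} and Neel \cite{Neel} used them to express the leading part of the Hessian of the logarithm of the heat kernel as a variance, and \eqref{cumulants} below is an elementary form of their formula. Cao \cite{Cao} applied heat kernel smoothing to Fr\'echet means, assuming that the smoothed Hessians converge uniformly. What we add is the comparison of the variances at the two endpoints, which gives \eqref{key} and which we have not seen elsewhere. Idea (ii) adapts Le Cam's discretization device \cite[Section 5.7]{vdV} and convexity arguments such as those of Pollard \cite{Pol}.

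Section 2 states the linearization (Theorem \ref{thm1}) and the CLT (Theorem \ref{thm2}), and Sections 3 and 4 prove them. The one fact about cut loci that we need beyond the textbooks is classical, and Appendix A proves it too.

\section{Main Results}

\subsection{Central Limit Theorem}

Throughout, $\M$ is a smooth, compact, connected Riemannian manifold without boundary, with dimension $m$, distance $\rho$ and volume measure $\vol$. We write $\sigma$ for $(m-1)$-dimensional Hausdorff measure and $\Cut_x$ for the cut locus of $x$. A vector $v\in\Tan_x(\M)$ is a \emph{minimal vector} from $x$ to $y$ if $\exp_x(v)=y$ and $|v|=\rho(x,y)$. It is \emph{conjugate} if the differential of $\exp_x$ is singular at $v$.

We use the following standard facts; see Sakai \cite[Chapters II and III]{Sak}. A point $y$ lies outside $\Cut_x$ if and only if the minimal vector from $x$ to $y$ is unique and not conjugate. That vector is then denoted by $\exp_x^{-1}(y)$. The set $\{(x,y):y\in\Cut_x\}$ is closed and symmetric. Off this set $\rho^2$ is smooth, with gradient $-2\exp_x^{-1}(y)$ in $x$. Each $\Cut_x$ has volume zero and contains no interior point of a minimal geodesic starting at $x$.

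For a Borel probability measure $\mu$ on $\M$, put
\[
F_\mu(x)=\int_{\M}\rho(x,y)^2\dd\mu(y),\qquad
G_\mu(x)=\int_{\M\setminus\Cut_x}\exp_x^{-1}(y)\dd\mu(y).
\]
The minimisers of $F_\mu$ are the Fr\'echet means of $\mu$. Let $\xi_1,\xi_2,\ldots$ be independent with law $\mu$, let $\hat\mu_n$ be the empirical measure of the first $n$, and let $\hat\xi_n$ be any measurable choice of a Fr\'echet mean of $\hat\mu_n$. Consistency goes back to Ziezold \cite{Zie}.

\begin{proposition}\label{consistency}
If $\mu$ has a unique Fr\'echet mean $x_0$, then $\hat\xi_n\to x_0$ almost surely.
\end{proposition}

For $y\notin\Cut_{x_0}$, let $H(x_0\mid y)$ be the covariant derivative at $x_0$ of the vector field $x\mapsto\exp_x^{-1}(y)$. It is a symmetric operator on $\Tan_{x_0}(\M)$. For $x$ near $x_0$, let $\Pi_{x,x_0}$ be parallel transport along the minimal geodesic from $x$ to $x_0$.

\begin{theorem}\label{thm1}
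Suppose that (i) $\M$ is as above; (ii) $\mu$ has a unique Fr\'echet mean $x_0$; (iii) on some open neighbourhood of $\Cut_{x_0}$, $\mu$ has a continuous density $\psi$ with respect to $\vol$. Then the integrals defining $\Psi_\mu(x_0)$ in \eqref{J} and \eqref{Psi} below converge absolutely and, as $x\to x_0$,
\[
\Pi_{x,x_0}G_\mu(x)=-\Psi_\mu(x_0)\exp_{x_0}^{-1}(x)+o(\rho(x,x_0)).
\]
\end{theorem}

\begin{theorem}\label{thm2}
Suppose that (i)--(iii) hold and that the symmetric operator $\Psi_\mu(x_0)$ is positive definite. Then, with $V_0=\Cov(\exp_{x_0}^{-1}(\xi_1))$,
\[
\sqrt n\,\exp_{x_0}^{-1}(\hat\xi_n)\overset{d}{\longrightarrow}
\mathfrak N_m\bigl(0,\ \Psi_\mu(x_0)^{-1}V_0\,\Psi_\mu(x_0)^{-1}\bigr).
\]
\end{theorem}

\subsection{Discussion of assumptions}

Conditions (i)--(iii) and positive definiteness are as in \cite{HLW}. Two further conditions are imposed there: (iv) the cut loci of the points within distance $\delta$ of $x_0$ fill a set of volume $O(\delta)$; (v) $H(x_0\mid\cdot\,)$ is $\mu$-integrable. Their redundancy was established in \cite{QYY}. Here (iv) plays no role, and (v) comes out of the proof.

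Since the cut relation is closed and $\M$ is compact, $\Cut_x$ lies in the neighbourhood in (iii) for all $x$ near $x_0$. Hence
\begin{equation}
\mu(\Cut_x)=0\qquad\text{for all $x$ near $x_0$.}
\label{null}
\end{equation}

\subsection{The expression of $\Psi_\mu(x_0)$}

Let $\Reg$ be the set of points reached from $x_0$ by exactly two minimal vectors, neither of them conjugate, and let $\Exc=\Cut_{x_0}\setminus\Reg$. These are the sets $\Reg_{x_0}$ and $\Exc_{x_0}$ of \cite{HLW}. Recall that $f=\frac12\rho^2$. The next two lemmas are classical; see Hebda \cite{Heb}, Barden and Le \cite{BL} and Itoh and Tanaka \cite{IT}.

\begin{lemma}\label{branches}
Suppose that no minimal vector from $x_0$ to $y_0$ is conjugate. Then there are finitely many of them, say $k$. For $(x,y)$ near $(x_0,y_0)$ they extend smoothly to distinct non-conjugate solutions $v_1(x,y),\ldots,v_k(x,y)$ of $\exp_x(v)=y$, which include every minimal vector from $x$ to $y$. Thus
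\[
f=\min(f_1,\ldots,f_k),\qquad f_j=\tfrac12|v_j|^2.
\]
The gradient of $f_j$ in $x$ is $-v_j$. Its gradient in $y$ is the velocity $w_j$ of $t\mapsto\exp_x(tv_j)$ at $t=1$, and the $w_j$ are distinct.
\end{lemma}

\begin{proof}
The minimal vectors from $x_0$ to $y_0$ form a compact set. By the implicit function theorem each is isolated and extends to a locally unique smooth solution. Limits of minimal vectors are minimal, so no other minimal vectors occur nearby. The gradients are given by the first variation formula, and a geodesic is determined by its final position and velocity.
\end{proof}

If $y_0\in\Reg$, then $k=2$ and, near $(x_0,y_0)$, we have $y\in\Cut_x$ exactly when $f_1(x,y)=f_2(x,y)$. As $w_1\ne w_2$, the set $\Reg$ is a smooth hypersurface.

\begin{lemma}\label{small}
The set $\Exc$ is compact and $\sigma(\Exc)=0$.
\end{lemma}

The proof is in Appendix A. With $v_j$ and $w_j$ evaluated at $(x_0,y)$, define
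\begin{align}
J_\mu(x_0)&=\int_{\Reg}\frac{(v_1-v_2)(v_1-v_2)^\top}{|w_1-w_2|}\,\psi(y)\dd\sigma(y),\label{J}\\
\Psi_\mu(x_0)&=-\int_{\M}H(x_0\mid y)\dd\mu(y)-J_\mu(x_0).\label{Psi}
\end{align}

This is the tensor of \cite{HLW}, where the integrand of \eqref{J} is written as $\rho\,\kappa\,\tau'\,\boldsymbol n\boldsymbol n^\top\psi$. There $\kappa$ and $\boldsymbol n$ are the length and direction of the gradient in $x$ of $\sqrt{2f_1}-\sqrt{2f_2}$, so that $\rho\kappa\boldsymbol n=\pm(v_1-v_2)$. The factor $\tau'$ is the normal speed at $y$ of the hypersurface $\{f_1(x,\cdot)=f_2(x,\cdot)\}$ when $x$ leaves $x_0$ with velocity $\boldsymbol n$. Differentiating the equation $f_1=f_2$ gives $\tau'=|v_1-v_2|/|w_1-w_2|$, so the two integrands agree. This ratio also appears in \cite{QYY}.

\subsection{Three examples of $J_\mu$}

$(a)$ On the flat torus $(\mathbb R/2\pi\mathbb Z)^m$ with $x_0=0$, we have $H=-I$, and $v_1-v_2=w_1-w_2=\pm2\pi e_j$ on the face $\{y_j=\pi\}$. So $J_\mu$ is diagonal with entries $2\pi\int_{\{y_j=\pi\}}\psi\dd\sigma$. For $m=1$ this gives $\Psi_\mu=1-2\pi\psi(\pi)$, as in \cite{HH}.

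$(b)$ On the sphere $S^m$ with $m\ge2$, the set $\Reg$ is empty and $J_\mu=0$.

$(c)$ On $\mathbb{RP}^m$, we have $v_1=-v_2=\frac\pi2\boldsymbol n$ and $w_1=-w_2$, so $J_\mu=\pi\int_{\Cut_{x_0}}\boldsymbol n\boldsymbol n^\top\psi\dd\sigma$.

\section{Proof of Theorem 1}

From now on $x$ is written in normal coordinates at $x_0$. It ranges over a small open ball $U\subset\mathbb R^m=\Tan_{x_0}(\M)$, centred at $x_0=0$, on which \eqref{null} holds. The symbol $\partial$ denotes Euclidean differentiation in $x$, while $\nabla$ and $\Delta=\operatorname{div}\nabla$ are the Riemannian gradient and Laplacian in $y$. For a finite measure $\nu$, put
\[
p(x,y)=\partial f(x,y)\,1_{\{y\notin\Cut_x\}},\qquad P_\nu(x)=\int_{\M}p(x,y)\dd\nu(y).
\]
The function $f$ is Lipschitz, so $p$ is bounded. By \eqref{null} and dominated convergence, $\partial F_\mu=2P_\mu$ on $U$, and therefore $P_\mu(0)=0$. In normal coordinates the metric and $\Pi_{x,x_0}$ both have matrices $I+O(|x|^2)$. Hence, for $y\notin\Cut_{x_0}$,
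\[
p(0,y)=-\exp_{x_0}^{-1}(y),\qquad \partial p(0,y)=-H(x_0\mid y),
\]
and $\Pi_{x,x_0}G_\mu(x)=-P_\mu(x)+O(|x|^2)$. The expansion in Theorem \ref{thm1} is thus equivalent to
\begin{equation}
P_\mu(x)=\Psi_\mu(x_0)\,x+o(|x|).
\label{goal}
\end{equation}

The following proposition is the heart of the proof. It uses neither Lemma \ref{branches} nor Lemma \ref{small}.

\begin{proposition}\label{ball}
If $U$ is small enough, there are constants $C,r_0>0$ such that
\begin{enumerate}
\item[$(a)$] $x\mapsto f(x,y)-C|x|^2$ is concave on $U$ for every $y\in\M$;
\item[$(b)$] for all $x,x'\in U$ and every geodesic ball $B\subset\M$ of radius $r\le r_0$,
\[
\int_B|p(x,y)-p(x',y)|\dd\vol(y)\le C\,r^{m-1}|x-x'|.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By compactness and Lebesgue's covering lemma, it is enough to treat points $y$ and balls $B$ in a small neighbourhood $\mathcal V$ of a given $y_0\in\M$. Let
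\[
L(x,y,z)=\rho(x,z)^2+\rho(z,y)^2.
\]
By the triangle inequality $L(x,y,z)\ge f(x,y)$, with equality exactly when $z$ is the midpoint of a minimal geodesic from $x$ to $y$. The midpoints for $(x_0,y_0)$ form a compact set disjoint from $\Cut_{x_0}\cup\Cut_{y_0}$. Choose a compact neighbourhood $\mathcal Z$ of this set that is still disjoint from $\Cut_{x_0}\cup\Cut_{y_0}$. The cut relation is closed, and limits of midpoints are midpoints. So, for small $U$ and $\mathcal V$, the function $L$ is smooth near $\overline U\times\overline{\mathcal V}\times\mathcal Z$, and all midpoints for pairs in $U\times\mathcal V$ lie in the interior of $\mathcal Z$. In particular $f=\min_{z\in\mathcal Z}L$ on $U\times\mathcal V$. Since $\partial^2L$ is bounded and a minimum of concave functions is concave, $(a)$ follows.

For $(b)$, replace the minimum by the smooth function
\[
f^\varepsilon(x,y)=-\varepsilon\log\int_{\mathcal Z}e^{-L(x,y,z)/\varepsilon}\dd\vol(z),\qquad\varepsilon>0.
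\]
For fixed $(x,y)$, let $\mathrm E$ and $\Cov$ refer to a random point $z\in\mathcal Z$ with density proportional to $e^{-L/\varepsilon}$. Differentiation under the integral gives $\partial f^\varepsilon=\mathrm E\,\partial L$, $\nabla f^\varepsilon=\mathrm E\,\nabla L$ and
\begin{equation}
\partial^2f^\varepsilon=\mathrm E\,\partial^2L-\frac1\varepsilon\Cov(\partial L),\qquad
\Delta f^\varepsilon=\mathrm E\,\Delta L-\frac1\varepsilon\tr\Cov(\nabla L).
\label{cumulants}
\end{equation}
Now $\nabla L$ determines $z$, because $z=\exp_y(-\frac12\nabla L)$. The exponential map is Lipschitz on bounded sets, and $\partial L$ is Lipschitz in $z\in\mathcal Z$, both uniformly in $(x,y)$. Hence there is a constant $C_2$ such that
\[
|\partial L(x,y,z)-\partial L(x,y,z')|^2\le C_2\,|\nabla L(x,y,z)-\nabla L(x,y,z')|^2
\]
for all $z,z'\in\mathcal Z$. Taking expectations over independent copies $z,z'$ gives
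\[
\|\Cov(\partial L)\|\le\tr\Cov(\partial L)\le C_2\tr\Cov(\nabla L).
\]
As $\partial^2L$ and $\Delta L$ are bounded, \eqref{cumulants} now yields inequality \eqref{key}:
\[
\|\partial^2f^\varepsilon\|\le C_1-C_2\,\Delta f^\varepsilon\qquad\text{on }U\times\mathcal V.
\]
Integrate this over $B$, with $r_0$ less than the injectivity radius. Since $|\nabla f^\varepsilon|\le\sup|\nabla L|$, the divergence theorem gives
\[
\int_B\|\partial^2f^\varepsilon(x,y)\|\dd\vol(y)\le C_1\vol(B)+C_2\sup|\nabla L|\;\sigma(\overline B\setminus B)\le Cr^{m-1}
\]
for all $x\in U$ and $\varepsilon>0$. Integrating along the segment from $x'$ to $x$, we obtain $(b)$ with $\partial f^\varepsilon$ in place of $p$.

Finally let $\varepsilon\downarrow0$. If $y\notin\Cut_x$, there is a single midpoint $z^*$, and the law of $z$ converges weakly to the point mass at $z^*$. So $\partial f^\varepsilon(x,y)\to\partial L(x,y,z^*)$. This limit equals $p(x,y)$, because $L(\cdot,y,z^*)-f(\cdot,y)$ has a minimum at $x$. Since $\Cut_x\cup\Cut_{x'}$ has volume zero, Fatou's lemma proves $(b)$.
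\end{proof}

\noindent\textit{Proof of Theorem} \ref{thm1}.
For a continuous function $\theta:\M\to[0,1]$, define $J_{\theta\mu}$ and $\Psi_{\theta\mu}$ by \eqref{J} and \eqref{Psi}, with $\theta\mu$ and $\theta\psi$ in place of $\mu$ and $\psi$.

\medskip
\noindent\textbf{Step 1}. \textit{If $\theta$ vanishes near $\Exc$, then $\theta H(x_0\mid\cdot\,)$ is bounded, and $P_{\theta\mu}$ is $C^1$ near $0$ with derivative $\Psi_{\theta\mu}$ at $0$.}

\smallskip
By a partition of unity, we may assume that $\theta$ is supported in a small neighbourhood of a point $y_0\notin\Exc$. If $y_0\notin\Cut_{x_0}$, then $p$ is smooth near $(0,y_0)$ and $J_{\theta\mu}=0$, so we simply differentiate under the integral.

If $y_0\in\Reg$, take $f_1,f_2$ from Lemma \ref{branches} and let $\chi=f_1-f_2$. Off the cut locus,
\[
p=\partial f_2+1_{\{\chi<0\}}\,\partial\chi,\qquad
\partial p=\partial^2f_2+1_{\{\chi<0\}}\,\partial^2\chi,
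\]
and the latter is bounded. Since $\nabla\chi\ne0$, we can use coordinates $y=(s,t)\in\mathbb R\times\mathbb R^{m-1}$ near $y_0$ with $s=\chi(0,y)$. Write $\mathrm d\vol=\lambda(s,t)\dd s\dd t$, so that $\lambda(0,t)\dd t=\mathrm d\sigma/|\nabla\chi|$ on $\Reg=\{s=0\}$. By the implicit function theorem, for small $x$ the set $\{\chi(x,\cdot)<0\}$ has the form $\{s<h(x,t)\}$, where $h$ is smooth, $h(0,t)=0$ and $\partial h(0,t)=-\partial\chi(0,(0,t))$. Thus
\[
P_{\theta\mu}(x)=\int\partial f_2\;\theta\dd\mu+\iint_{s<h(x,t)}\partial\chi\;\theta\psi\lambda\dd s\dd t.
\]
As $\theta\psi\lambda$ is continuous, Leibniz's rule shows that this is $C^1$ in $x$, with derivative at $0$ equal to
\[
\int\partial p(0,y)\,\theta\dd\mu-\int_{\Reg}\frac{\partial\chi\,\partial\chi^\top}{|\nabla\chi|}\,\theta\psi\dd\sigma .
\]
This is $\Psi_{\theta\mu}$, because $\partial\chi=v_2-v_1$ and $\nabla\chi=w_1-w_2$ at $x=0$.

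\medskip
\noindent\textbf{Step 2}. \textit{Removal of the cut-off.}

\smallskip
If $\Exc$ is empty, take $\theta=1$. Otherwise choose continuous functions $\theta_k$ with $0\le\theta_k\uparrow1_{\M\setminus\Exc}$, each vanishing near $\Exc$ and equal to $1$ at distance more than $1/k$ from $\Exc$. By Lemma \ref{small}, we can cover $\Exc$ by finitely many small open balls whose radii $r_i$ make $\sum r_i^{m-1}$ as small as we please. For large $k$ these balls cover the support of $1-\theta_k$. The density $\psi$ is bounded near $\Exc$, so summing Proposition \ref{ball}$(b)$ over the balls gives numbers $\eta_k\to0$ such that, for large $k$,
\begin{equation}
\int(1-\theta_k(y))\,|p(x,y)-p(x',y)|\dd\mu(y)\le\eta_k|x-x'|,\qquad x,x'\in U.
\label{tail}
\end{equation}
Together with Step 1 and $P_\mu(0)=0$, this yields
\begin{equation}
\limsup_{x\to0}\frac{|P_\mu(x)-\Psi_{\theta_k\mu}\,x|}{|x|}\le\eta_k.
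\label{approx}
\end{equation}

It remains to identify the limit of $\Psi_{\theta_k\mu}$. Take $x'=0$ in \eqref{tail}, divide by $|x|$, and let $x\to0$ along each coordinate axis. Fatou's lemma shows that $(1-\theta_k)H(x_0\mid\cdot\,)$ is $\mu$-integrable, and by Step 1 so is $H(x_0\mid\cdot\,)$. By \eqref{approx} we have $\|\Psi_{\theta_k\mu}-\Psi_{\theta_l\mu}\|\le\eta_k+\eta_l$, so the sequence $\tr J_{\theta_k\mu}$ is bounded. The integrand of \eqref{J} is positive semidefinite, so \eqref{J} converges absolutely by monotone convergence. Hence $\Psi_{\theta_k\mu}\to\Psi_\mu(x_0)$ by dominated convergence, and \eqref{approx} gives \eqref{goal}. \hfill$\square$

\section{Proof of Proposition 1 and Theorem 2}

\subsection{Proof of Proposition 1}

By the strong law of large numbers, almost surely $F_{\hat\mu_n}\to F_\mu$ on a countable dense subset of $\M$. These functions share a Lipschitz constant and $\M$ is compact, so the convergence is uniform. Every limit point of $(\hat\xi_n)$ therefore minimises $F_\mu$, and so equals $x_0$. \hfill$\square$

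\subsection{An elementary lemma}

Write $P_n=P_{\hat\mu_n}$. Fix $\varepsilon>0$ and let $\Lambda_n=U\cap\varepsilon n^{-1/2}\mathbb Z^m$.

\begin{lemma}\label{lattice}
Under (i)--(iii), as $n\to\infty$,
\[
\max_{x\in\Lambda_n\setminus\{0\}}\frac{|P_n(x)-P_n(0)-P_\mu(x)|}{|x|}\overset{p}{\longrightarrow}0.
\]
\end{lemma}

\begin{proof}
Fix $\eta>0$. For $a\in\varepsilon\mathbb Z^m\setminus\{0\}$, let $\pi_n(a)$ be the probability that the ratio exceeds $\eta$ at $x=a/\sqrt n$, with $\pi_n(a)=0$ if $x\notin U$. The vector in the numerator is the centred average of the independent vectors $p(x,\xi_i)-p(0,\xi_i)$, whose norms are at most $K=2\sup|p|$. By Chebyshev's inequality and bounded convergence,
\[
\pi_n(a)\le\frac{\mathbb E\,|p(a/\sqrt n,\xi_1)-p(0,\xi_1)|^2}{\eta^2|a|^2}\longrightarrow0
\]
for each $a$, since $\xi_1\notin\Cut_{x_0}$ almost surely. Hoeffding's inequality \cite{Hoe} says that an average of $n$ independent variables in $[-K,K]$ deviates from its mean by more than $t$ with probability at most $2e^{-nt^2/(2K^2)}$. Applied to each coordinate, it gives
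\[
\pi_n(a)\le2m\exp\{-\eta^2|a|^2/(2mK^2)\}.
\]
This bound is independent of $n$ and summable over the lattice. So $\sum_a\pi_n(a)\to0$ by dominated convergence.
\end{proof}

\subsection{Proof of Theorem 2}

Write $\Psi=\Psi_\mu(x_0)$ and $\delta=\varepsilon/\sqrt n$. By Proposition \ref{consistency} we may work on the event that $\hat x=\exp_{x_0}^{-1}(\hat\xi_n)$ is defined and lies in $\frac12U$. The ordinary CLT gives
\[
-\sqrt n\,P_n(0)=\frac1{\sqrt n}\sum_{i=1}^n\exp_{x_0}^{-1}(\xi_i)\overset{d}{\longrightarrow}\mathfrak N_m(0,V_0).
\]
It therefore suffices to show that $R=P_n(0)+\Psi\hat x$ satisfies $\sqrt n\,R\overset{p}{\to}0$.

Round $\hat x$ to a point $b=\hat x+u$ of $\delta\mathbb Z^m$ in the direction of $R$, by taking $u_j\in[\delta,2\delta)$ if $R_j\ge0$ and $u_j\in[-2\delta,-\delta)$ otherwise. Then $b\in\Lambda_n$ for large $n$, and
\begin{equation}
|u|\le2\sqrt m\,\delta,\qquad\langle R,u\rangle\ge\delta|R|.
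\label{round}
\end{equation}
Since $b\overset{p}{\to}0$, Lemma \ref{lattice} and \eqref{goal} give
\begin{equation}
P_n(b)=P_n(0)+\Psi b+o_p(1)|b|=R+\Psi u+o_p(1)|b|.
\label{atb}
\end{equation}

By Proposition \ref{ball}$(a)$, the function $\varphi(t)=\frac12F_{\hat\mu_n}(\hat x+tu)-Ct^2|u|^2$ is concave on a neighbourhood of $[0,1]$. Its left derivative at $0$ is at most $0$, because $\hat x$ minimises $F_{\hat\mu_n}$. By \eqref{null}, almost surely no $\xi_i$ lies in the cut locus of a point of $\Lambda_n$, so $\varphi$ is differentiable at $1$. Concavity gives $\varphi'(1)\le0$, that is,
\[
\langle P_n(b),u\rangle\le2C|u|^2.
\]
Substituting \eqref{atb}, and using \eqref{round} and $\langle\Psi u,u\rangle\ge0$, we obtain
\begin{equation}
\sqrt n\,|R|\le8mC\varepsilon+o_p(1)\,\bigl(1+\sqrt n\,|\hat x|\bigr).
\label{final}
\end{equation}
As $\hat x=\Psi^{-1}(R-P_n(0))$ and $\sqrt n\,P_n(0)=O_p(1)$, this forces $\sqrt n\,\hat x=O_p(1)$. Then \eqref{final} reads $\sqrt n\,|R|\le8mC\varepsilon+o_p(1)$. Neither $R$ nor $C$ depends on $\varepsilon$, so $\sqrt n\,R\overset{p}{\to}0$. \hfill$\square$

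\section*{Appendix A: Proof of Lemma 2}

The argument is classical. It combines the description of conjugate vectors in Warner \cite{War} with Jacobi's envelope argument; compare \cite{Heb,IT}.

The set $\Exc$ consists of the points reached from $x_0$ by a conjugate minimal vector or by at least three minimal vectors. If $y_0\notin\Exc$, Lemma \ref{branches} applies with $k\le2$ and shows that a neighbourhood of $y_0$ misses $\Exc$. So $\Exc$ is compact. It is empty if $m=1$, so let $m\ge2$.

\medskip
\noindent\textit{Points with no conjugate minimal vector.}
Near such a point $y_0$, Lemma \ref{branches} places $\Exc$ in the finite union of the sets $\{y:f_i=f_j=f_l\text{ at }(x_0,y)\}$ with $i,j,l$ distinct. At $y_0$ the gradients $w_i,w_j,w_l$ are distinct points of a sphere, so they are not collinear. Each of these sets is therefore a submanifold of codimension two near $y_0$, and is $\sigma$-null there. Countably many such neighbourhoods cover this part of $\Exc$.

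\medskip
\noindent\textit{Images of conjugate minimal vectors.}
Write $\Phi=\exp_{x_0}$, and let $N$ be the unit radial vector field on $\Tan_{x_0}(\M)\setminus\{0\}$. Let $\omega(v)=\det\mathrm d\Phi_v$, computed in orthonormal frames parallel along radial geodesics. This is a smooth function of $v$.

If $\ker\mathrm d\Phi_v$ has dimension $k\ge1$, then $t\mapsto\omega(tv)$ vanishes to order exactly $k$ at $t=1$. Indeed, $A(t)=t\,\mathrm d\Phi_{tv}$ solves the Jacobi equation with $A(0)=0$ and $A'(0)=I$, so $A^\top A'=(A')^\top A$. A non-zero Jacobi field cannot vanish together with its derivative. Hence $A'(1)$ maps $\ker A(1)$ isomorphically onto the orthogonal complement of the image of $A(1)$, which gives the stated order. Consequently $v$ lies in
\[
S_k=\{N^{k-1}\omega=0,\ N^k\omega\ne0\},
\]
which is a smooth hypersurface transverse to $N$.

We claim that if $v$ is also minimal, then $\Phi|_{S_k}$ has rank less than $m-1$ at $v$. This will finish the proof. For, by the area formula \cite[3.2.3]{Fed}, a smooth map on an $(m-1)$-manifold sends the set where its rank is less than $m-1$ to a $\sigma$-null set.

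The claim is clear for $k\ge2$. Suppose that it fails for $k=1$. Then the line field $\ker\mathrm d\Phi$ along $S_1$ is transverse to $S_1$ near $v$. So there we can split $N=X+Y$ smoothly, with $X$ tangent to $S_1$ and $\mathrm d\Phi(Y)=0$. By the Gauss lemma, $Y\perp N$. Let $\ell=|v|$, and let $c:[\ell',\ell]\to S_1$ be a short integral curve of $X$ ending at $v$. Then $|c(s)|=s$, and $(\Phi\circ c)'(s)=\mathrm d\Phi(N)$ is the velocity at time $s$ of the unit speed geodesic $\gamma_s(t)=\Phi(t\,c(s)/s)$.

Follow $\gamma_{\ell'}$ up to time $\ell'$, and then follow $\Phi\circ c$. This is a unit speed path $\beta$ from $x_0$ to $\Phi(v)$ of length $\ell=\rho(x_0,\Phi(v))$, so it is a geodesic. At time $s$ it has the same position and velocity as $\gamma_s$. Hence $\gamma_s=\beta$ and $c(s)=s\,\beta'(0)$ for all $s\in[\ell',\ell]$. Thus $N=c'$ is tangent to $S_1$, a contradiction. \hfill$\square$

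\end{document}
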